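# Out of time ordered effective dynamics of a Brownian particle at all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the local effective actions that a thermal bath with short memory can induce for a Brownian particle, on contours with any number of time-folds. The classification holds at every degree in the particle's position, every order in derivatives and every temperature. Solving the constraints of unitarity, thermality and microscopic reversibility gives the general form of the out of time ordered (OTO) fluctuation-dissipation and Onsager relations. We prove that there are no further relations, by constructing baths whose couplings fill an open subset of the solution space. Through first order in derivatives, the $(n+1)2^{n-2}$ couplings of degree $n$ reduce to $2^{n-1}$ for a thermal bath and to $2^{n-2}+2^{\lfloor n/2\rfloor-1}$ for a reversible one. In particular, the twenty quartic couplings of Chakrabarty and Chaudhuri obey exactly fourteen relations, twelve of which need no reversibility. The remaining six couplings obey one inequality, and every set of values obeying it strictly is realised by a bath.

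## 1 Introduction

A particle coupled to a thermal bath is described by an influence phase [1], which admits a derivative expansion when the bath has a short memory. The coefficients of this expansion are not independent. At the quadratic level, for instance, the strength of the noise fixes the damping coefficient.

Out of time order correlators require contours with several time-folds [2]. Chaudhuri and Loganayagam constructed the cubic action on the two-fold contour [3], and its Onsager and fluctuation-dissipation relations were obtained in [4]. Chakrabarty and Chaudhuri [5] constructed the quartic action, which has twenty real couplings through first order in derivatives. They derived seven generalised Onsager relations from microscopic reversibility, and one further relation from thermality at high temperature. Together these give
$$\zeta_N^{(4)}=-\frac{12}{\beta}\,\zeta_\gamma^{(2)},\tag{1}$$
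which ties the non-Gaussianity of the noise to the jitter in the damping. They asked for the general form of such relations at higher degree.

On the ordinary Schwinger-Keldysh (SK) contour, the relevant constraints are those of the dynamical Kubo-Martin-Schwinger (KMS) symmetry [6–8]. Non-linear fluctuation-dissipation relations have also been found for holographic baths, at quartic order [9] and at arbitrary degree [10]. On longer contours, KMS is known to act on Wightman functions by cyclic permutations [11]. Mishra, Wang, Pappalardi and Delacrétaz [12] formulated the constraints on the two-fold contour and solved them for charge diffusion, through quartic order in the fields and at leading order in derivatives. Bucca, Jain, Mezei and Milekhin [13] treated energy diffusion to all orders in derivatives, through cubic order in the fields.

Here we answer the question of [5], and also its converse.

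1. We solve the constraints for every degree, derivative order and number of folds, and count the solutions.
2. We prove that the resulting list of relations is complete.
3. We determine all relations among the quartic couplings of [5], exactly in $\beta$. Five of its seven Onsager relations turn out to follow from thermality alone.
4. We determine the set of quartic couplings that reversible baths can produce. Up to its boundary, it is a half-space.

**Organisation of the paper.** Section 2 states the assumptions, and section 3 solves the unitarity constraints. Section 4 derives and counts the thermal and Onsager relations. Section 5 treats the quartic theory, and section 6 concludes. Appendix A proves completeness, appendix B contains the quartic algebra, and appendix C constructs the baths that fill the half-space.

## 2 Description of the particle and the bath

The particle couples to a Hermitian bath operator through a term $qO$ in the Lagrangian. We set $\hbar=k_B=1$ and absorb the coupling constant into $O$. Let $\rho\langle1\cdots n\rangle$ denote the Fourier transform, with kernel $e^{i\sum\omega_at_a}$, of the cumulant $\langle O(t_1)\cdots O(t_n)\rangle_c$. Throughout, a *bath* has the following two properties.

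- **Thermality.** Its state is a KMS state with $0<\beta<\infty$, so that
$$\rho\langle1\cdots n\rangle=e^{-\beta\omega_n}\rho\langle n\,1\cdots(n-1)\rangle .\tag{2}$$
- **Short memory.** The cumulants decay faster than any power of the time differences. This is the setting of [3–5].

A bath is *reversible* if an anti-unitary symmetry preserves the state and sends $O(t)$ to $O(-t)$. In that case
$$\langle O(t_1)\cdots O(t_n)\rangle_c=\langle O(-t_n)\cdots O(-t_1)\rangle_c .\tag{3}$$

The $k$-fold contour has $2k$ legs. We write $\epsilon_j=(-1)^{j+1}$ and $x_j=\epsilon_jq_j$, where the $q_j$ are the variables of [5]. With $U[x]=\mathcal T\exp(i\int xO\,dt)$, the influence phase is
$$iW_k[x_1,\dots,x_{2k}]=\big\langle U[x_{2k}]^{-1}U[x_{2k-1}]\cdots U[x_2]^{-1}U[x_1]\big\rangle_c .\tag{4}$$
The subscript means that we expand in powers of $O$ and replace each ordered correlator by its cumulant, with $\langle1\rangle_c=0$.

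By short memory, $W_k$ has a derivative expansion. Each term is a *local functional*, meaning the time integral of a polynomial in the $x_j$ and their derivatives. We call the coefficients *couplings*, and treat all expansions order by order. At leading order in the particle-bath interaction, these are the 1-PI couplings of [5]. Section 4.4 removes the restriction to leading order from the relations.

Unitarity imposes two conditions [3].

- **Collapse rules.** Setting $x_j=x_{j+1}$ reduces $W_k$ to $W_{k-1}$ evaluated on the remaining legs, with $W_0=0$.
- **Reality.** $W_k[x_1,\dots,x_{2k}]^*=-W_k[x_{2k},\dots,x_1]$.

We call a sequence $W_1,W_2,\dots$ obeying the collapse rules a *tower*. We first allow complex couplings and impose reality in section 4.3.

## 3 Out of time ordered effective action at all orders

### 3.1 Products of time-ordered products

Put $V[x]=U[x]-1$ and define
$$\Psi_r[y_1,\dots,y_r]=\langle V[y_1]\cdots V[y_r]\rangle_c .$$
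Expanding each $U^{-1}$ in (4) as a geometric series gives
$$iW_k=\Big\langle\Big(\sum_{l\ge0}(-V[x_{2k}])^l\Big)\big(1+V[x_{2k-1}]\big)\cdots\Big(\sum_{l\ge0}(-V[x_2])^l\Big)\big(1+V[x_1]\big)\Big\rangle_c .\tag{5}$$
At each degree this is a finite combination of the $\Psi_r$. The substitution is Magnus's expansion of a free group [14]. Products of time-ordered products are also standard in causal perturbation theory; see [15].

Let $\mathbf n=(n_1,\dots,n_r)$ be a composition of $n$, that is, an ordered list of positive integers with sum $n$. Split $n$ operators into consecutive blocks of these sizes, and time-order each block. Define $G_{\mathbf n}$ by
$$2\pi\delta\Big(\sum_a\omega_a\Big)\,G_{\mathbf n}(\boldsymbol\omega_1,\dots,\boldsymbol\omega_r)=\int d^nt\;e^{i\sum\omega_at_a}\big\langle\mathcal T(O\cdots O)\cdots\mathcal T(O\cdots O)\big\rangle_c .$$
Here $\boldsymbol\omega_j$ lists the frequencies of block $j$, and we write $\Omega_j$ for their sum. The function $G_{\mathbf n}$ is smooth on the hyperplane $\sum\omega_a=0$ and symmetric within each block. We have
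$$\Psi_r=\sum_{\mathbf n}\frac{i^n}{n_1!\cdots n_r!}\int dt\;G_{\mathbf n}(-i\partial)\;y_1^{n_1}\cdots y_r^{n_r},\tag{6}$$
where the $a$-th frequency becomes $-i\partial_t$ acting on the $a$-th factor.

Fix a degree $n$ and a derivative order $d$. Let $\mathcal P_r$ be the space of local functionals of $r$ sources that vanish whenever one source vanishes. Formula (6) identifies $\mathcal P_r$ with families of block-symmetric polynomials of degree $d$ on the hyperplane, one polynomial for each composition of $n$ with $r$ parts. In particular, $\mathcal P_r=0$ for $r>n$.

### 3.2 General solution of the collapse rules

> **Result 1.** Formula (5) is a bijection between families $\Psi_r\in\mathcal P_r$ and towers. Every action on a single $k$-fold contour that obeys the collapse rules belongs to a tower, which is unique at degrees $n\le2k$.

**Proof.** Any family $\Psi_r$ inserted in (5) gives a tower, because $(1+V)\sum_l(-V)^l=1$.

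For the converse, index the actions by their number of legs. Put $W^{(2k)}=W_k$, and let $W^{(2k-1)}$ be $W_k$ with $x_{2k}=0$. Then $W^{(m)}$ reduces to $W^{(m-2)}$ at $x_j=x_{j+1}$, and to $W^{(m-1)}$ at $x_m=0$. Let $\mathcal A_m$ be the space of all functionals $W^{(m)}$ obeying these rules.

Suppose $W^{(m-1)}=0$. Then $W^{(m-2)}=0$ as well, so $W^{(m)}$ vanishes whenever one of the $m$ independent variables $x_1-x_2,\dots,x_{m-1}-x_m,\ x_m$ vanishes. In those variables it is an element of $\mathcal P_m$. By induction,
$$\dim\mathcal A_m\le\sum_{r\le m}\dim\mathcal P_r .$$

Now take a non-zero family in $\bigoplus_{r\le m}\mathcal P_r$, and let $r$ be the largest index with $\Psi_r\ne0$. By (5), the part of $iW^{(r)}$ that contains all $r$ sources is $\pm\Psi_r[x_r,\dots,x_1]$. Hence $W^{(r)}\neq0$, and so $W^{(m)}\ne0$. The map $\bigoplus_{r\le m}\mathcal P_r\to\mathcal A_m$ is therefore injective, and by the dimension bound it is bijective. Since $\mathcal P_r=0$ for $r>n$, all the claims follow. ∎

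The Taylor coefficients of the $G_{\mathbf n}$ are thus free coordinates on the space of OTO actions.

## 4 Generalised Onsager and fluctuation-dissipation relations

### 4.1 Constraints from thermality and reversibility

Define
$$\widetilde G_{\mathbf n}=\exp\Big(\frac{\beta}{r}\sum_{j=1}^rj\,\Omega_j\Big)\,G_{\mathbf n}.\tag{7}$$
This amounts to spreading the density matrix evenly between the blocks, as in the symmetric regularisation of [16].

> **Result 2.** For every bath, $\widetilde G$ is invariant under rotation of the blocks:
> $$\widetilde G_{(n_1,\dots,n_r)}(\boldsymbol\omega_1,\dots,\boldsymbol\omega_r)=\widetilde G_{(n_r,n_1,\dots,n_{r-1})}(\boldsymbol\omega_r,\boldsymbol\omega_1,\dots,\boldsymbol\omega_{r-1}).\tag{8}$$
> For a reversible bath, in addition,
> $$\widetilde G_{(n_1,\dots,n_r)}(\boldsymbol\omega_1,\dots,\boldsymbol\omega_r)=\widetilde G_{(n_r,\dots,n_1)}(-\boldsymbol\omega_r,\dots,-\boldsymbol\omega_1).\tag{9}$$

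**Proof.** Apply (2) once for each operator of the last block. Moving that block to the front then costs a factor $e^{-\beta\Omega_r}$. This statement involves only the Fourier transform in the overall time shift of the block, and it holds at fixed values of all other time differences. The step functions inside the blocks depend only on those other differences. Therefore
$$G(\boldsymbol\omega_1,\dots,\boldsymbol\omega_r)=e^{-\beta\Omega_r}\,G(\boldsymbol\omega_r,\boldsymbol\omega_1,\dots,\boldsymbol\omega_{r-1}).\tag{10}$$
Since $\sum_j\Omega_j=0$, the rotation changes $\sum_jj\Omega_j$ by $-r\Omega_r$. This turns (10) into (8).

Relation (3) reverses both the order of the operators and their times, so it maps each time-ordered block to a time-ordered block. This proves (9) for $G$. The exponent in (7) is invariant under the reflection, so (9) holds for $\widetilde G$ too. ∎

Equations (8) and (9) do not mix derivative orders. Their general solution is a set of polynomials invariant under a cyclic or dihedral group, and all the dependence on temperature sits in (7). For example, through first order,
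$$\boxed{G_{\mathbf n}=a_{\mathbf n}+\sum_{j=1}^r\Big(b_{\mathbf n,j}-\frac{\beta j}{r}\,a_{\mathbf n}\Big)\Omega_j+O(\omega^2),\qquad\sum_jb_{\mathbf n,j}=0.}\tag{11}$$
Thermality says that $a$ and $b$ are invariant under rotation of the blocks. Reversibility says that $a$ is even and $b$ is odd under their reflection.

Every composition of $n\le5$ is a rotation of its reverse. For couplings without derivatives, reversibility therefore adds nothing below degree six, where it gives $a_{(1,2,3)}=a_{(3,2,1)}$.

The constraints can also be written directly for the actions. Put $x^\beta=e^{i\beta\partial_t}x$ and $\tilde x(t)=x(-t)$. Equation (10) says that $\langle AB\rangle_c=\langle B^\beta A\rangle_c$ for products $A,B$ of the $V$'s, where $B^\beta$ has shifted sources. Applied to (5), it gives
$$W_k[x_1,\dots,x_{2k}]=W_k[x_3,\dots,x_{2k},x_1^\beta,x_2^\beta].\tag{12}$$
For a reversible bath, reversing the product and then rotating by one factor gives
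$$W_k[x_1,\dots,x_{2k}]=W_k[\tilde x_{2k-1},\dots,\tilde x_1,(\tilde x_{2k})^\beta].\tag{13}$$
For $k=2$ these are the symmetries used in [12]. Conversely, (12) and (13) for all $k$ imply (8) and (9): set the even-numbered sources to zero and keep the terms containing all the others.

### 4.2 Number of independent couplings

Let $z$ count the degree and $\tau$ the number of derivatives. Symmetric polynomials on a single block are counted by
$$F(z,\tau)=\sum_{m\ge1}\frac{z^m}{(1-\tau)(1-\tau^2)\cdots(1-\tau^m)},\qquad F_l\equiv F(z^l,\tau^l).$$
We count invariants by averaging traces over the group, following Pólya [17].

A permutation of the blocks with cycle lengths $l_1,l_2,\dots$ has graded trace $\prod_iF_{l_i}$. Multiplication by $\sum\omega_a$ is injective and commutes with permutations, so restricting to the hyperplane multiplies each trace by $1-\tau$. A rotation of order $l$ has trace $F_l^{r/l}$. The average trace of a reflection is $FF_2^{(r-1)/2}$ for odd $r$, and $\frac12(F_2^{r/2}+F^2F_2^{r/2-1})$ for even $r$. The signs in (9) replace $\tau$ by $-\tau$ in the reflection terms.

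Summing over $r$, with $\varphi$ denoting Euler's function, we obtain
$$\boxed{\begin{aligned}
\mathcal N_{\rm collapse}&=(1-\tau)\frac{F}{1-F},\\
\mathcal N_{\rm thermal}&=-(1-\tau)\sum_{l\ge1}\frac{\varphi(l)}{l}\log(1-F_l),\\
\mathcal N_{\rm reversible}&=\frac12\,\mathcal N_{\rm thermal}+\frac12\Big[(1-\tau)\frac{2F+F^2+F_2}{2(1-F_2)}\Big]_{\tau\to-\tau}.
\end{aligned}}\tag{14}$$

Now insert $F=(1+\tau)z/(1-z)+O(\tau^2)$ and add the coefficients of $\tau^0$ and $\tau^1$. The first two series become $z(1-z)/(1-2z)^2$ and $z/(1-2z)$. The square bracket becomes $(z+2z^2)/(1-2z^2)$. This gives the following numbers of couplings with at most one derivative.

| Constraints | degree $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Collapse rules | $(n+1)2^{n-2}$ | 3 | 8 | 20 | 48 | 112 |
| With thermality | $2^{n-1}$ | 2 | 4 | 8 | 16 | 32 |
| With reversibility as well | $2^{n-2}+2^{\lfloor n/2\rfloor-1}$ | 2 | 3 | 6 | 10 | 20 |

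### 4.3 Completeness of the relations

> **Result 3.** Fix $\beta$, $N$ and $D$, and consider all couplings of degree $2\le n\le N$ with at most $D$ derivatives. The solutions of (8) that obey the reality condition form a real vector space, with dimension given by (14). The couplings produced by free-fermion baths contain a non-empty open subset of this space. The same holds for reversible free-fermion baths and the solutions of (8) and (9).

The proof is in appendix A. It follows that every polynomial or analytic identity among the couplings that holds for all baths is a consequence of Results 1 and 2 and reality.

### 4.4 Beyond weak coupling

The relations also hold for the exact 1-PI action of the particle, under the following assumptions. The coupled system is in a KMS state, the cumulants of $q$ decay faster than any power, and the static susceptibility $\chi$ is non-zero.

Replace $O$ by $q-\langle q\rangle$ in (4), with sources $J_j$. The resulting functional $W_k[J]$ obeys the collapse rules, reality and (12). It also obeys (13) if the coupled system is reversible. Let $\Gamma_k[x]$ be its Legendre transform with respect to the pairing $\sum_j\epsilon_j\int J_jx_j$.

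The zero-frequency Hessian of $W_k$ has the form $\chi\epsilon_j\delta_{jl}+i\nu\epsilon_j\epsilon_l$. Its determinant is $\pm\chi^{2k}$, because $\sum_j\epsilon_j=0$. Hence $\Gamma_k$ exists order by order in fields and derivatives.

The transformations (12) and (13) preserve the pairing, so they are symmetries of $\Gamma_k$. Reality carries over in the same way.

It remains to check the collapse rules. If $J_j=J_{j+1}$, then $W_k$ is independent of the common value. This forces $x_j=x_{j+1}$, and the other $x_l$ are those computed from $W_{k-1}$. The invertible map $J\mapsto x$ therefore preserves this subspace, and so does its inverse. On the subspace, legs $j$ and $j+1$ cancel in the pairing, which gives $\Gamma_k=\Gamma_{k-1}$. Results 1 and 2 thus apply to $\Gamma$ at any strength of the particle-bath interaction.

## 5 The quartic oscillator

We use the couplings of [5], whose definitions are reproduced in appendix B. We drop the superscripts on $\zeta_N^{(4)},\zeta_\mu^{(2)},\zeta_\gamma^{(2)}$, and the subscript $4\gamma$ on the couplings labelled by Roman numerals. We also write
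$$\hat\zeta_\mu=\zeta_\mu+\tfrac1{24}\bar\lambda_4 .$$

### 5.1 The complete set of relations

> **Result 4.** For every bath and every $\beta$, the twenty quartic couplings obey the twelve relations
> $$\begin{gathered}
> \tilde\kappa_4=\tilde\varrho_4=\tilde\kappa^{\rm I}=\tilde\kappa^{\rm II}=\tilde\varrho^{\rm II}=0,\qquad\kappa_4=\tfrac14\bar\lambda_4,\qquad\bar\lambda_{4\gamma}=\beta\bar\zeta_3,\\
> \kappa^{\rm I}=\tfrac\beta4(\zeta_N-\varrho_4),\qquad\kappa^{\rm II}=-\tfrac\beta4(\bar\zeta_3+\varrho_4),\qquad\kappa^{\rm III}=\tfrac\beta8(\bar\zeta_3-\varrho_4),\\
> \varrho^{\rm II}=-\beta\hat\zeta_\mu,\qquad\bar\zeta_{3\gamma}-\tfrac12\tilde\varrho^{\rm I}=\tfrac32\beta\hat\zeta_\mu .
> \end{gathered}\tag{15}$$
> For a reversible bath there are two more:
> $$\tilde\varrho^{\rm I}=0,\qquad\zeta_N+\tfrac12\bar\zeta_3=-\frac{12}{\beta}\,\zeta_\gamma .\tag{16}$$
> In neither case is there any other relation.

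Appendix B derives (15) and (16). They leave eight and six free couplings respectively. These numbers agree with the table in section 4.2, so Result 3 gives the last assertion.

The first five relations in (15) were derived in [5] from reversibility, but they do not need it. By Result 3, the two relations (16) do need it. The second of these is the exact form of (1).

The three relations that involve only SK couplings are instances of the dynamical KMS symmetry [6–10]. The relations for $\kappa_4$, $\kappa^{\rm II}$, $\kappa^{\rm III}$ and $\varrho^{\rm II}$ do not appear in [5], and the one for $\kappa^{\rm I}$ appears there only at high temperature.

### 5.2 The range of the couplings

For a reversible bath, the free couplings are
$$\bar\lambda_4,\quad\zeta_\mu,\quad\bar\zeta_3,\quad\zeta_N,\quad\varrho_4,\quad\varrho^{\rm I}.$$
Positivity of the state restricts their range. Positivity bounds for non-Gaussian noise on the SK contour are studied in [18]. The bound below involves an OTO coupling, and it is independent of the quadratic couplings.

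> **Result 5.** For every bath, the quartic couplings of the influence phase obey
> $$\bar\zeta_3+\varrho_4\le0,\qquad\text{equivalently}\qquad\kappa^{\rm II}\ge0.\tag{17}$$
> Conversely, at any given $\beta$, every real choice of the six free couplings with $\bar\zeta_3+\varrho_4<0$ is realised by a reversible bath.

**Proof of the inequality.** For real $y$, the operator
$$K[y]=\frac i2\int_{t>t'}dt\,dt'\;y(t)y(t')\,[O(t),O(t')]$$
is Hermitian. Expand $\langle K^2\rangle$ in cumulants. Any term that puts the two operators of one commutator into different cumulants cancels between their two orderings. Hence
$$\langle K^2\rangle_c=\langle K^2\rangle-\langle K\rangle^2\ge0 .$$

Take $y(t)=y_0(\delta t)$ and let $\delta\to0$. Then $\delta\,\langle K^2\rangle_c\to C\int y_0^4\,dt$, so $C\ge0$. Since $\int_{t>t'}[O,O']=\iint(\mathcal T(OO')-OO')$, the constant is
$$C=-\tfrac14\big(a_{(2,2)}-a_{(2,1,1)}-a_{(1,1,2)}+a_{(1,1,1,1)}\big).$$

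Put $p_m=\sum_j\epsilon_jx_j^m$. Appendix B shows that the quartic Lagrangian without derivatives is
$$L_0=-\frac{\bar\lambda_4}{24}p_4+\frac{\hat\zeta_\mu}{2}p_1^2p_2+\frac{i\varrho_4}{6}p_1p_3-\frac i8(\bar\zeta_3+\varrho_4)\,p_2^2+\frac i{24}(\zeta_N-\varrho_4)\,p_1^4 .\tag{18}$$
This expression obeys the collapse rules for any number of folds, so by Result 1 it is valid on all contours. Setting the even-numbered sources to zero and comparing with (6) gives
$$\begin{gathered}
a_{(1,1,1,1)}=\varrho_4-\zeta_N,\qquad a_{(2,1,1)}=a_{(1,1,2)}=\varrho_4-\zeta_N+2i\hat\zeta_\mu,\\
a_{(2,2)}=\varrho_4-\zeta_N+4i\hat\zeta_\mu+\bar\zeta_3+\varrho_4 .
\end{gathered}$$
Therefore $C=-\frac14(\bar\zeta_3+\varrho_4)$, which proves (17). ∎

The converse is proved in appendix C. It shows in particular that $\zeta_N$ can have either sign.

The constant $C$ measures the fluctuations of the bath's static response. The relation $\kappa^{\rm II}=\beta C$ identifies the dissipative coupling that accompanies those fluctuations.

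### 5.3 Comparison with the $qXY$ model

The high-temperature couplings of the $qXY$ model were computed in [5] by contour integration, so they provide an independent check. With the common factor $\Gamma_4$ omitted and $\Omega$ denoting that model's cut-off, five of them are
$$\bar\lambda_4=-\frac{6\Omega^4}{\beta},\quad\bar\zeta_3=-\frac{6\Omega^3}{\beta^2},\quad\varrho_4=\frac{7\Omega^3}{2\beta^2},\quad\zeta_\mu=-\frac{5\Omega^2}{2\beta^3},\quad\zeta_N=-\frac{15\Omega}{\beta^4}.$$
At leading order in $\beta\Omega$, equations (15) and (16) then give
$$\begin{gathered}
\kappa_4=-\frac{3\Omega^4}{2\beta},\quad\bar\lambda_{4\gamma}=-\frac{6\Omega^3}{\beta},\quad\kappa^{\rm II}=\frac{5\Omega^3}{8\beta},\quad\kappa^{\rm III}=-\frac{19\Omega^3}{16\beta},\\
\varrho^{\rm II}=\frac{5\Omega^2}{2\beta^2},\quad\bar\zeta_{3\gamma}=-\frac{15\Omega^2}{4\beta^2},\quad\kappa^{\rm I}=-\frac{15\Omega}{4\beta^3},\quad\zeta_\gamma=\frac{5\Omega}{4\beta^3}.
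\end{gathered}$$
All eight values agree with those in [5], and (17) holds.

## 6 Conclusion and discussion

The couplings of a local OTO action are labelled by compositions. Thermality identifies compositions related by rotation, and reversibility identifies those related by reflection. These identifications give all the generalised fluctuation-dissipation and Onsager relations, at every degree and derivative order. For the quartic theory through first order in derivatives, we have also found the range of the couplings produced by reversible baths, up to its boundary.

The analysis has two main limitations. First, it assumes that the OTO cumulants decay, so it does not cover chaotic baths in which they saturate at non-zero values. Second, we have not determined the inequalities at higher degree, or those that mix different degrees. Covariances of longer nested commutators give further inequalities, and it would be interesting to know when these are sufficient.

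## Appendix A: Proof of completeness

**A family of baths.** Take free fermions whose one-particle space consists of $\mathbb C^M$-valued functions of an energy $E$ in a bounded interval. The one-particle Hamiltonian $h$ is multiplication by $E$. Use the quasi-free KMS state [19] with occupation
$$\mathfrak n(E)=\frac{\eta e^{-\beta E}}{1+\eta e^{-\beta E}} .$$
The fugacity $\eta$ can be absorbed into $h$ without changing the evolution of $O$, which we take to be the second quantisation of a Hermitian one-particle operator $o$. We choose $o$ of finite rank, with a smooth and compactly supported kernel.

By Wick's theorem, each cumulant is a sum of single loops. The lines are Schwartz functions of the time differences, so the bath has short memory. A line carries $1-\mathfrak n$ if it runs to the right in the operator product, and $\mathfrak n$ if it runs to the left. Only the loop that visits the operators in order has a single factor of $\mathfrak n$. Therefore
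$$\langle O(t_1)\cdots O(t_n)\rangle_c=\eta\,{\rm Tr}\big[e^{-\beta h}o(t_1)\cdots o(t_n)\big]+O(\eta^2),\tag{A.1}$$
and the couplings are smooth in $\eta$ near zero. We call their derivative at $\eta=0$ a *dilute vector*.

Let $\mathcal S$ be the complex space of solutions of (8), truncated at degree $N$ and derivative order $D$. Let $\mathcal R\subset\mathcal S$ be the complex span of the dilute vectors. We first show that $\mathcal R=\mathcal S$, using three observations.

- The space $\mathcal R$ is finite-dimensional, and hence closed.
- Rescaling $o$ separates the degrees, so we may treat each $n$ on its own.
- A polynomial in $o$ that vanishes for Hermitian $o$ vanishes for all $o$. Hence $\mathcal R$ also contains the vectors obtained by inserting non-Hermitian $o$ in (A.1).

**Evaluation of the couplings.** Take $M=n$ and choose smooth, compactly supported functions $\phi_1,\dots,\phi_n$, with indices read modulo $n$. Let the only non-zero entries of $o$ be $o_{j,j+1}(E,E')=\phi_j(E)\theta(E')$. Here $\theta$ is a smooth cut-off equal to one on the supports of all the $\phi_j$. The trace in (A.1) is then
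$$\sum_{l=0}^{n-1}\int d^nE\;e^{-\beta E_1}\prod_{j=1}^n\phi_{j+l}(E_j)\,e^{i(E_j-E_{j+1})t_j}.$$

Let $S_{\mathbf n}\subset\{1,\dots,n\}$ be the set of first positions of the blocks. For each block we use
$$\int_{t_1>\dots>t_m}d^mt\;e^{i\sum\nu_at_a}=2\pi\delta\Big(\sum_a\nu_a\Big)\prod_{a<m}\frac{i}{\nu_1+\dots+\nu_a+i0}.$$
This gives $G_{\mathbf n}=\sum_lI_{\mathbf n}[\phi_{1+l},\dots,\phi_{n+l}]$, where
$$I_{\mathbf n}[\phi_1,\dots,\phi_n]=(2\pi)^{r-1}\sum_\pi\int dE\,e^{-\beta E}\prod_{j\in S_{\mathbf n}}\phi_j(E+\sigma_j)\prod_{j\notin S_{\mathbf n}}\hat\phi_j(E+\sigma_j).\tag{A.2}$$
Here $\pi$ runs over permutations within the blocks, and
$$\sigma_j=\omega_{\pi(1)}+\dots+\omega_{\pi(j-1)},\qquad\hat\phi(\varepsilon)=\int dE\,\frac{i\,\phi(E)}{\varepsilon-E+i0}.$$
Shifting $E$ in (A.2) shows that the $I_{\mathbf n}$ obey (10) when the functions $\phi_j$ are rotated together with the blocks.

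**Choice of the functions.** Fix a composition $\mathbf n$ with $r$ parts, and non-negative integers $\alpha_2,\dots,\alpha_n$. Choose the functions as follows.

1. The function $\phi_1$ is supported in $[-1,1]$, with $\int e^{-\beta E}\phi_1(E)E^m\,dE=\delta_{m0}$ for $0\le m\le\sum_j\alpha_j$.
2. For the other $j\in S_{\mathbf n}$, the function $\phi_j$ is supported in $[-3,3]$ and equals $E^{\alpha_j}$ on $[-2,2]$.
3. For $j\notin S_{\mathbf n}$, put $\phi_j(E)=L^{\alpha_j}\psi_j(E/L)$ with $L$ large. Here $\psi_j$ is supported in $[2j,2j+1]$ and satisfies $\hat\psi_j(\varepsilon)=\varepsilon^{\alpha_j}+O(\varepsilon^{\alpha_j+1})$.

The third choice is possible because the Taylor coefficients of $\hat\psi$ at zero are $-i\int\psi(E)E^{-m-1}dE$, and the functions $E^{-m-1}$ are linearly independent on any interval.

As $L\to\infty$, we have $\hat\phi_j(\varepsilon)\to\varepsilon^{\alpha_j}$ for $j\notin S_{\mathbf n}$, locally uniformly with all derivatives. Hence, near $\omega=0$,
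$$I_{\mathbf n}[\phi_1,\dots,\phi_n]\to(2\pi)^{r-1}\sum_\pi\prod_{j=2}^n\sigma_j^{\alpha_j}.\tag{A.3}$$
For the identity permutation, $\sigma_2,\dots,\sigma_n$ are linear coordinates on the hyperplane $\sum\omega_a=0$. The polynomials (A.3) therefore span all block-symmetric polynomials.

Now consider a general term $I_{\mathbf n'}[\phi_{1+l},\dots,\phi_{n+l}]$, where $\mathbf n'$ has $r'\ge r$ parts.

- Suppose $r'\ge2$. Because the supports are separated, the term vanishes near $\omega=0$ unless $S_{\mathbf n'}+l\subset S_{\mathbf n}$. This forces $r'=r$, and the term is then one of the $r$ images of $I_{\mathbf n}$ under the rotation (10).
- Suppose $r'=r=1$ and $l\ne0$. The integral is restricted to $E\ge4L$. The term and its derivatives are bounded by a power of $L$ times $e^{-4\beta L}$, so they tend to zero. This is where $\beta>0$ is needed.

Thus the components with more than $r$ parts vanish. Those with exactly $r$ parts tend to the sum of the $r$ rotations of (A.3). The operation (10) has order dividing $r$, so summing over it gives $r$ times the projection onto its invariants. These limits therefore span $\mathcal S_r$, the part of $\mathcal S$ with $r$ blocks.

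We now use induction on $r$. If $\mathcal S_{r'}\subset\mathcal R$ for all $r'<r$, we can subtract the components with fewer than $r$ parts at each finite $L$ and stay in $\mathcal R$. Taking the limit gives $\mathcal S_r\subset\mathcal R$. Hence $\mathcal R=\mathcal S$.

**Reversible baths.** Cumulants add when independent baths are combined and their operators $O$ are summed. Combine the bath defined by $o$ with the one defined by the complex-conjugate kernel. The result is reversible, with time reversal exchanging the two copies. Its dilute vector is the original vector plus its image under (9). Such vectors span the solutions of (8) and (9).

**Reality and openness.** In either case, the solution space has a basis $v_1,v_2,\dots$ of dilute vectors of Hermitian operators. Each $v_i$ obeys the reality condition, so the solutions obeying that condition are exactly the real combinations of the $v_i$. This proves the claim about the dimension.

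Finally, combine the corresponding baths with independent fugacities $\eta_i$. The couplings are $\sum_i\eta_iv_i+O(\eta^2)$, and this map has an invertible derivative at the origin. By the inverse function theorem, small positive values of the $\eta_i$ cover an open set. ∎

## Appendix B: Derivation of the quartic relations

On the two-fold contour, put
$$u=x_1-x_2,\quad v=x_3-x_2,\quad w=x_3-x_4,\quad\bar v=x_1-x_4,\quad s=x_1+x_4,\quad s_\pm=s\pm v .$$
The quartic Lagrangian of [5] is $L_0+L_1$, where
$$\begin{aligned}
L_0={}&-\tfrac{\bar\lambda_4}{48}(us_-^3+ws_+^3)+\tfrac{\zeta_\mu}{2}p_1^2p_2-\tfrac{i\bar\zeta_3}{8}p_2^2+\tfrac{i\zeta_N}{24}p_1^4\\
&+uvw\Big[\kappa_4s+\tfrac{\tilde\kappa_4-\bar\lambda_4}{12}(u-w)-\tfrac i2\varrho_4\bar v+\tfrac i2\tilde\varrho_4(p_1+v)\Big],\\
L_1={}&-\tfrac{\bar\lambda_{4\gamma}}{48}(\dot us_-^3+\dot ws_+^3)+\tfrac{\zeta_\gamma}{2}p_1^2(u\dot s_-+w\dot s_+)+\tfrac{i\bar\zeta_{3\gamma}}{4}p_1(us_-\dot s_-+ws_+\dot s_+)\\
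&+uv\dot w(B_1s+B_2u+B_3v)+u\dot vw(B_4s+B_5u+B_6w)+\dot uvw(B_7s+B_8w+B_9v).
\end{aligned}$$
The coefficients $B_i$ are
$$\begin{aligned}
B_1=B_7^*&=\tfrac14\big[2\kappa^{\rm II}+4\kappa^{\rm III}+\tilde\kappa^{\rm II}+i(\varrho^{\rm II}+\tilde\varrho^{\rm I}-\tilde\varrho^{\rm II})\big],\\
B_2=-B_8^*&=\tfrac1{16}\big[-\bar\lambda_{4\gamma}+24\zeta_\gamma+12\kappa^{\rm I}-4\tilde\kappa^{\rm I}-6\tilde\kappa^{\rm II}+i(4\bar\zeta_{3\gamma}-2\varrho^{\rm I}+2\varrho^{\rm II}-6\tilde\varrho^{\rm I}+2\tilde\varrho^{\rm II})\big],\\
B_3=-B_9^*&=\tfrac14\big[-2\kappa^{\rm II}+\tilde\kappa^{\rm II}+i\varrho^{\rm I}\big],\qquad B_4=\kappa^{\rm II}+\tfrac12\tilde\kappa^{\rm II},\\
B_5=-B_6^*&=\tfrac1{16}\big[\bar\lambda_{4\gamma}+8\zeta_\gamma+4\kappa^{\rm I}+4\tilde\kappa^{\rm I}-2\tilde\kappa^{\rm II}+i(-4\bar\zeta_{3\gamma}+2\varrho^{\rm I}+6\varrho^{\rm II}-2\tilde\varrho^{\rm I}+6\tilde\varrho^{\rm II})\big].
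\end{aligned}$$
The SK Lagrangians $L_0^{\rm SK}$ and $L_1^{\rm SK}$ are obtained by setting $w=0$. Below, $\partial_j=\partial/\partial x_j$, and $\simeq$ denotes equality up to total derivatives.

**Terms without derivatives.** We use the identities
$$us_-^3+ws_+^3=2p_4-p_1^2p_2+uvw\,[12s-4(u-w)],\qquad12\,uvw\bar v=p_1^4+3p_2^2-4p_1p_3 .$$
They show that $L_0$ equals the right-hand side of (18) plus $uvw\,\ell$, where
$$\ell=\big(\kappa_4-\tfrac14\bar\lambda_4\big)s+\tfrac1{12}\tilde\kappa_4(u-w)+\tfrac i2\tilde\varrho_4(p_1+v).$$
At this order, (12) requires invariance under $(x_1,x_2)\leftrightarrow(x_3,x_4)$. This exchange fixes the $p_m$ and sends $uvw$ to $u\bar vw$. Hence $\ell$ must be a multiple of $\bar v$. The four forms $s$, $u-w$, $p_1+v$ and $\bar v$ are linearly independent, so $\ell=0$. This gives $\kappa_4=\bar\lambda_4/4$ and $\tilde\kappa_4=\tilde\varrho_4=0$, and it proves (18).

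**The SK contour.** Write $q_d=x_1-x_2$ and $q_a=(x_1+x_2)/2$. Then
$$\begin{aligned}
L_0^{\rm SK}&=\tfrac{i\zeta_N}{24}q_d^4+\zeta_\mu q_d^3q_a-\tfrac{i\bar\zeta_3}{2}q_d^2q_a^2-\tfrac{\bar\lambda_4}{6}q_dq_a^3,\\
L_1^{\rm SK}&=\zeta_\gamma q_d^3\dot q_a+i\bar\zeta_{3\gamma}q_d^2q_a\dot q_a-\tfrac{\bar\lambda_{4\gamma}}{6}\dot q_dq_a^3 .
\end{aligned}$$
Differentiating and integrating by parts gives the identity
$$-\tfrac{i\beta}{2}\dot x_2\partial_2L_0^{\rm SK}\simeq-\tfrac{\beta}{12}\big(\zeta_N+\tfrac12\bar\zeta_3\big)q_d^3\dot q_a+\tfrac{3i}{2}\beta\hat\zeta_\mu\,q_d^2q_a\dot q_a-\tfrac{\beta\bar\zeta_3}{6}\dot q_dq_a^3 .\tag{B.1}$$

**Terms with one derivative.** Put $x_4=x_1^\beta$ in (12) and use a collapse rule. This gives $W_2[x_1,x_2,x_3,x_1^\beta]=W_1[x_3,x_2^\beta]$. At first order,
$$\big(L_1+i\beta\dot x_1\partial_4L_0\big)\big|_{x_4=x_1}-L_1^{\rm SK}(x_3,x_2)-i\beta\dot x_2\partial_2L_0^{\rm SK}(x_3,x_2)\simeq0 .\tag{B.2}$$
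On $x_4=x_1$ we use the coordinates $s$, $p=u+w$ and $e=u-w$. Then $v=p$ and $x_1=s/2$, and the SK arguments are $q_d=p$ and $q_a=(s-e)/2$. The last term of (B.2) is given by (B.1), and
$$\partial_4L_0=\tfrac{\bar\lambda_4}{48}s^3-\tfrac{\hat\zeta_\mu}{2}p^2(3s-2e)+\tfrac{i\bar\zeta_3}{4}ps(s-e)-\tfrac{i\zeta_N}{6}p^3+\tfrac{i\varrho_4}{8}p(p^2-e^2).$$
After we remove $\dot s$ by partial integration, the independent structures in (B.2) have the following coefficients.

| Structure | Coefficient |
|---|---|
| $s^2(e\dot p-p\dot e)$ | $\frac1{16}(\beta\bar\zeta_3-\bar\lambda_{4\gamma})$ |
| $spe\dot e$ | $-\frac18(4\,{\rm Re}B_1+\beta\varrho_4)$ |
| $se^2\dot p$ | $\frac1{16}(\bar\lambda_{4\gamma}-4B_4-2\beta\bar\zeta_3-\beta\varrho_4)$ |
| $p^3\dot e$ | $\frac1{48}\big[\bar\lambda_{4\gamma}+32\zeta_\gamma-4\,{\rm Re}(5B_2+8B_3+B_5)+2\beta(2\zeta_N+\bar\zeta_3)\big]$ |
| $e^3\dot p$ | $\frac1{48}\big[-\bar\lambda_{4\gamma}+4\,{\rm Re}(B_2-3B_5)+2\beta\bar\zeta_3\big]$ |
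| $isp(e\dot p-p\dot e)$ | $\frac14(2\,{\rm Im}B_1-\bar\zeta_{3\gamma}+2\beta\hat\zeta_\mu)$ |
| $ip^2e\dot e$ | $\frac14\big[{\rm Im}(B_5-3B_2-2B_3)-\bar\zeta_{3\gamma}+3\beta\hat\zeta_\mu\big]$ |

The only other structure is $sp^2\dot p$, whose coefficient vanishes once the first three do. Setting the seven entries to zero and inserting the $B_i$ gives
$$\begin{gathered}
\bar\lambda_{4\gamma}=\beta\bar\zeta_3,\qquad\tilde\kappa^{\rm I}=0,\qquad\kappa^{\rm III}=\tfrac\beta8(\bar\zeta_3-\varrho_4),\\
2\kappa^{\rm II}+\tilde\kappa^{\rm II}=-\tfrac\beta2(\bar\zeta_3+\varrho_4),\qquad\kappa^{\rm I}-\kappa^{\rm II}=\tfrac\beta4(\zeta_N+\bar\zeta_3),\\
\varrho^{\rm II}-\tilde\varrho^{\rm II}=-\beta\hat\zeta_\mu,\qquad2\bar\zeta_{3\gamma}-\tilde\varrho^{\rm I}=3\beta\hat\zeta_\mu .
\end{gathered}\tag{B.3}$$

Next put $x_2=x_4=0$ in (12), and compare the terms quadratic in both $x_1$ and $x_3$. Up to total derivatives, these terms in $L_0+L_1$ are
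$$\big[\hat\zeta_\mu+\tfrac i4(\zeta_N-\bar\zeta_3-2\varrho_4)\big]x_1^2x_3^2+\big[B_1+B_2+B_4+B_5-B_7-2\zeta_\gamma\big]x_1^2x_3\dot x_3 .$$
Equation (12) requires the second bracket to equal $-i\beta$ times the first. That is,
$$\kappa^{\rm I}+\kappa^{\rm II}+i\varrho^{\rm II}=\tfrac\beta4(\zeta_N-\bar\zeta_3-2\varrho_4)-i\beta\hat\zeta_\mu .\tag{B.4}$$
Equations (B.3) and (B.4) are equivalent to the nine one-derivative relations in (15).

**Reversibility.** For $k=1$, the first-order part of (13) says that $L_1^{\rm SK}$ equals the left-hand side of (B.1), up to a total derivative. This gives the second relation in (16). It also gives $\bar\zeta_{3\gamma}=\frac32\beta\hat\zeta_\mu$, which together with (B.3) implies $\tilde\varrho^{\rm I}=0$. ∎

## Appendix C: Baths that fill the half-space

Let $\mathcal K\subset\mathbb R^6$ be the set of free quartic couplings produced by reversible baths at the given $\beta$. It is a convex cone, since we may rescale $O$ and combine independent baths.

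Define
$$X(t)=\frac i2\int_0^\infty d\tau\,[O(t+\tau),O(t)],\qquad Y(t)=i\int_{-\infty}^\infty d\tau\,\tau\,[O(t+\tau),O(t)].$$
The constant of section 5.2 is $C=\int dt\,\langle X(t)X(0)\rangle_c$. Put
$$C'={\rm Re}\int dt\,\langle X(t)Y(0)\rangle_c .$$
This is a combination of first derivatives of $G_{(2,1,1)}$ and $G_{(1,1,1,1)}$ at zero frequency. Both $C$ and $C'$ are therefore linear functions on $\mathbb R^6$.

**Harmonic building blocks.** For real, even, smooth and compactly supported $f$ and $g$, a bath of harmonic oscillators provides Gaussian fields with
$$\langle\Phi_f(t)\Phi_g(0)\rangle=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}f(\omega)g(\omega)\frac{\beta\omega}{1-e^{-\beta\omega}} .$$
These fields are even under time reversal, and polynomials in them have short memory. Their commutator $c(t)=[\Phi_f(t),\Phi_g(0)]$ is a number and is odd in $t$. It satisfies
$$i\int_0^\infty c(t)\,dt=\chi\equiv\beta\int\frac{d\omega}{2\pi}fg,\qquad i\int_{-\infty}^\infty t\,c(t)\,dt=\beta\nu,\qquad\nu\equiv f(0)g(0).$$
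The pair $(\chi,\nu)$ can take any value in $\mathbb R^2$.

**First family.** With three independent copies of this bath, take
$$O=\Lambda\sum_{l=1}^3\Phi_f^{(l)}\pm\Lambda^{-3}\,\Phi_g^{(1)}\Phi_g^{(2)}\Phi_g^{(3)} .$$
As $\Lambda\to\infty$, the only surviving terms in the fourth cumulant have one cubic insertion contracted with three linear ones. Without derivatives, the response of $\Phi_g^{(l)}$ on leg $j$ is $\Lambda(\chi x_j+i\nu p_1)$. Hence
$$L_0\to\pm\sum_j\epsilon_jx_j(\chi x_j+i\nu p_1)^3=\pm\big(\chi^3p_4+3i\chi^2\nu\,p_1p_3-3\chi\nu^2p_1^2p_2-i\nu^3p_1^4\big).$$
Both signs occur, so the closure $\overline{\mathcal K}$ contains the linear span $\mathcal V$ of the limiting coupling vectors. The formula shows that $\dim\mathcal V\ge4$. In this family $[O(t),O(t')]$ is a number up to terms of order $\Lambda^{-2}$, so $C=C'=0$ on $\mathcal V$.

**Second family.** Let $\xi$ be a Gaussian field of an independent harmonic bath, normalised so that $\int\langle\xi(t)\xi(0)\rangle\,dt=1$. Take
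$$O=\Lambda\Phi_f+\Lambda^{-1}\Phi_g\,\xi .$$
The fourth cumulant again has a finite limit as $\Lambda\to\infty$. Up to a number and terms of order $\Lambda^{-2}$,
$$[O(t),O(t')]=c(t-t')\big(\xi(t)+\xi(t')\big).$$
In the limit, therefore,
$$(C,C')=(\chi^2,\;2\beta\chi\nu).$$
These values cover the whole half-plane $C>0$.

**Conclusion.** The second family shows that $C$ and $C'$ are linearly independent. Their common kernel is four-dimensional, and so it equals $\mathcal V$. Adding $\mathcal V$ to the limiting vectors of the second family shows that $\overline{\mathcal K}$ contains the open half-space $C>0$. A convex set in finite dimensions contains the interior of its closure, so $\mathcal K$ itself contains this half-space. ∎
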